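\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newcommand\Cat{{\mathcal{C}\mspace{-2mu}\mathit{at}}}
\newcommand\TCat{\text{$2$-$\Cat$}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\W{\mathcal{W}}
\newcommand\Fl{\mathsf{Fl}}
\newcommand\Fun{\mathsf{Fun}}
\newcommand\Nl{N_{\mathrm{l}}}
\newcommand\Nln{N_{\mathrm{l,n}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
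\newtheorem{paragr}[theo]{}
\newtheorem*{nota}{Notation}

\title{Homotopy theories of $2$-categories: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand\abstractname{Résumé}
\begin{abstract}
On donne une preuve courte du théorème de Chiche selon lequel tout
localisateur fondamental de $\Cat$ se prolonge de façon unique à $\TCat$,
les catégories localisées étant équivalentes. L'existence se ramène aux
axiomes de Grothendieck, appliqués au-dessus d'une catégorie de diagrammes.
L'unicité s'obtient en adjoignant des cylindres à une $2$-catégorie, puis en
oubliant les $2$-cellules.
\end{abstract}

\renewcommand\abstractname{Abstract}
\begin{abstract}
We give a short proof of Chiche's theorem that every basic localizer of
$\Cat$ extends uniquely to $\TCat$, the two localized categories being
equivalent. Existence follows from Grothendieck's axioms, applied over a
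category of diagrams. Uniqueness is obtained by adjoining cylinders to a
$2$-category and then forgetting the $2$-cells. The proof starts from the
axioms and assumes no result of homotopy theory.
\end{abstract}

\section{Introduction}

The subject of this text is the passage from dimension $1$ to dimension $2$
in Grothendieck's homotopy theory.

In that theory \cite{PS,THG}, spaces are replaced by small categories, and
the weak equivalences are only required to satisfy a few axioms, chiefly a
relative form of Quillen's Theorem~A. A class of functors satisfying them is
a \emph{basic localizer}. Chiche \cite{Chiche} formulated the corresponding
axioms in the category $\TCat$ of strict $2$-categories and strict
$2$-functors. His main theorem \cite[théorème 6.33]{Chiche} says that
restriction to $\Cat$ is an order isomorphism between the two kinds of basic
localizers, that its inverse is given by the category of simplices of the
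nerve, and that corresponding localizers have equivalent localized
categories. Ara's construction of Thomason model structures for these
localizers \cite{AraThomason} depends on this theorem.

The only proof we know of is that of \cite{Chiche}, also presented in
\cite{These}. It compares a $2$-category with its category of simplices by
means of the last vertex map. As this map is only a lax functor, the axioms
do not apply to it, and a third notion of localizer, for lax functors, is
introduced. This requires the Grothendieck construction for $2$-functors, the
invariance of localizers under duality, Bénabou's strictification, and a
Theorem~A for lax functors \cite{ChicheA}. The last vertex map is then shown
to be a weak equivalence by combining a result of del Hoyo \cite{Hoyo} with
the comparison of nerves of Carrasco, Cegarra and Garzón \cite{CCG}, both
being carried over to an arbitrary localizer by Cisinski's minimality theorem
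\cite{LFM}. Finally, the existence of the extension rests on a relative form
of the Theorem~A of Bullejos and Cegarra \cite{BC}, proved with bisimplicial
sets.

The proof given here assumes none of these results. It consists of two
constructions.

To extend a localizer from $\Cat$ to $\TCat$, one has to prove Theorem~A over
a $2$-category $\CC$. We apply the $1$-categorical axiom over the ordinary
category $D\CC$ whose objects are the simplices of $\CC$ and whose morphisms
are triangles commuting up to a transformation. Over this base, the slices of
the category of simplices of a $2$-category are \emph{isomorphic} to the
categories of simplices of its slices.

To show that the extension is unique, and to compare the localized
categories, we use neither nerves nor lax functors. We enlarge a $2$-category
$\A$ to a $2$-category $M\A$ in which each object has a cylinder, and we let
$L\A$ be the category underlying $M\A$. The two inclusions
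\[
\A\longrightarrow M\A\longleftarrow L\A
\]
are strict, and their slices are easily seen to be aspherical. They therefore
belong to every basic localizer of $\TCat$.

Several ingredients have precedents. The cone in Lemma~\ref{cone} is the one
used in \cite[section~4]{Chiche}, and Lemmas~\ref{contraction} and~\ref{sup}
are standard parts of Grothendieck's theory \cite{THG,LFM}; we include their
proofs. Categories of diagrams and comma $2$-categories are classical (for
the latter, see \cite{Gray}). Reducing a slice over a simplex to a slice over
one of its vertices is a step in the known proofs of the higher Theorems~A
and~B \cite{BC,AM,AraB}. That the enrichment of a category with cylinders can
be recovered, up to homotopy, from the underlying category is an idea going
back to Dwyer and Kan \cite{DK}; see \cite[Proposition 1.3.4.7]{HA},
\cite[Theorem 3.8]{ACK}, and \cite[Example 3.13 and Theorem 3.19]{Blom},
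where it is also applied to an auxiliary category built from the given one.
Proposition~\ref{forget} is an elementary counterpart of this idea for basic
localizers. What we contribute is the use of $D\CC$ and $M\A$ to obtain
Chiche's theorem directly. The additional results of \cite{Chiche} on lax
functors and on duality are not needed for it, and we do not reprove them.

Section~2 recalls the axioms in dimension $1$. Section~3 sets up nerves and
slices. The extension of a localizer of $\Cat$ is constructed in Section~4,
and the zigzag above is studied in Section~5. The theorem is stated and
proved in Section~6.

\begin{nota}
Categories and $2$-categories are small, apart from $\Cat$, $\TCat$ and their
localizations. All $2$-categories are strict, and so are all $2$-functors
unless they are called lax. We view $\Cat$ as a full subcategory of $\TCat$,
and write $\Fl(\Cat)$ and $\Fl(\TCat)$ for their classes of morphisms. The
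hom-categories of a $2$-category $\A$ are denoted $\A(a,b)$. Horizontal
composition and whiskering are written by juxtaposition, and vertical
composition with a dot. We write $\Fun(P,Q)$ for a category of functors, $e$
for the terminal category, and $\Delta$ for the category of the ordered sets
$[m]=\{0<\dots<m\}$, $m\geq0$. For a simplicial set $X$, the category
$i_\Delta X=\Delta/X$ has as objects the pairs $([m],x)$ with $x\in X_m$, and
as morphisms $([m],x)\to([n],y)$ the maps $\theta:[m]\to[n]$ of $\Delta$ with
$y\theta=x$.
\end{nota}

\section{Basic localizers of \texorpdfstring{$\Cat$}{Cat}}

\begin{paragr}
A class of morphisms of a category is \emph{weakly saturated} if it contains
the identities, satisfies two out of three, and contains $r$ whenever $ri$ is
an identity and $ir$ lies in the class. Such a class contains the
isomorphisms. Given a functor $w:A\to C$ and an object $c$ of $C$, we write
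$A/c$ for the usual category of pairs $(a,\,p:w(a)\to c)$.
\end{paragr}

\begin{df}[Grothendieck]
A class $W$ of functors is a \emph{basic localizer of $\Cat$} when:
\begin{itemize}[leftmargin=3em]
\item[LA] it is weakly saturated;
\item[LB] it contains $A\to e$ for each category $A$ with a terminal object;
\item[LC] given $A\xrightarrow{u}B\xrightarrow{v}C$, it contains $u$ as soon
as it contains the induced functor $u/c:A/c\to B/c$ for each object $c$ of
$C$.
\end{itemize}
\end{df}

\emph{In the rest of this section, $W$ is a basic localizer of $\Cat$.}

\begin{paragr}\label{asph}
A category $A$ is \emph{aspherical} if $A\to e$ is in $W$. By two out of
three, every functor between aspherical categories is in $W$. A functor
$u:A\to B$ is \emph{aspherical} if all the categories $A/b$ are. It then lies
in $W$, by LC with $v=1_B$, since each $B/b$ has a terminal object.
\end{paragr}

\begin{lemma}\label{contraction}
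If $1_A$ is joined to a constant functor $A\to e\to A$ by a zigzag of natural
transformations, then $A$ is aspherical.
\end{lemma}

\begin{proof}
The slices $[1]\times A/a$ of the projection $[1]\times A\to A$ have terminal
objects. So this projection is in $W$, and hence so are the two end
inclusions $A\to[1]\times A$. Viewing a natural transformation as a functor
defined on $[1]\times A$, we see that its source is in $W$ if and only if its
target is. Thus $A\to e\to A$ is in $W$, and so is $A\to e$ by weak
saturation.
\end{proof}

\section{\texorpdfstring{$2$}{2}-categorical formalism}

\begin{paragr}\label{nerves}
An \emph{$m$-simplex} of a $2$-category $\A$ is a lax functor $x:[m]\to\A$.
It consists of objects $x_i$, $1$-cells $x_{ji}:x_i\to x_j$, and $2$-cells
$x_{kji}:x_{kj}x_{ji}\Rightarrow x_{ki}$ and
$\eta^x_i:1_{x_i}\Rightarrow x_{ii}$, such that
\begin{equation}\label{lax}
x_{lki}\cdot(x_{lk}x_{kji})=x_{lji}\cdot(x_{lkj}x_{ji}),\qquad
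x_{jji}\cdot(\eta^x_jx_{ji})=1_{x_{ji}}=x_{jii}\cdot(x_{ji}\eta^x_i),
\end{equation}
where $0\leq i\leq j\leq k\leq l\leq m$. It is \emph{normalized} if the
$\eta^x_i$ are identities; the $x_{jji}$ and $x_{jii}$ are then identities
too. We identify the objects of $\A$ with the normalized $0$-simplices. The
simplices form a simplicial set $\Nl\A$, the \emph{lax nerve}, and the
normalized ones form the \emph{normalized lax nerve} $\Nln\A$. On $\Cat$,
both are the ordinary nerve.
\end{paragr}

\begin{paragr}\label{diagrams}
A \emph{transformation} $t:x\to y$ between $m$-simplices of a $2$-category
$\CC$ consists of $1$-cells $t_i:x_i\to y_i$ and $2$-cells
$t_{ji}:t_jx_{ji}\Rightarrow y_{ji}t_i$ such that
\begin{equation}\label{transf}
t_{ki}\cdot(t_kx_{kji})=(y_{kji}t_i)\cdot(y_{kj}t_{ji})\cdot(t_{kj}x_{ji}),
\qquad t_{ii}\cdot(t_i\eta^x_i)=\eta^y_it_i .
\end{equation}
Transformations compose in the usual way, by $(st)_i=s_it_i$ and
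$(st)_{ji}=(s_{ji}t_i)\cdot(s_jt_{ji})$. As $\CC$ is strict, this composition
is strictly associative and unital. It commutes with restriction along the
maps of $\Delta$.

We therefore have an ordinary category $D\CC$, whose objects are all the
simplices of $\CC$, normalized or not. A morphism from $y:[m]\to\CC$ to
$z:[n]\to\CC$ is a pair formed by a map $\varphi:[m]\to[n]$ of $\Delta$ and a
transformation $t:y\to z\varphi$. Composition is given by
$(\psi,s)(\varphi,t)=(\psi\varphi,(s\varphi)t)$.
\end{paragr}

\begin{df}\label{slice}
Let $w:\A\to\CC$ be a $2$-functor and $z$ an $n$-simplex of $\CC$. The
\emph{slice} $\A/z$ of $w$ over $z$ is the following $2$-category.
\begin{itemize}
\item An object is a triple $(a,j,p)$, where $a$ is an object of $\A$,
$j\in[n]$ and $p:w(a)\to z_j$.
\item There are $1$-cells $(a,j,p)\to(a',k,p')$ only if $j\leq k$. They are
then the pairs $(f,\alpha)$ with $f:a\to a'$ and
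$\alpha:p'w(f)\Rightarrow z_{kj}p$.
\item A $2$-cell $(f,\alpha)\Rightarrow(g,\gamma)$ is a $2$-cell
$\beta:f\Rightarrow g$ of $\A$ with $\gamma\cdot(p'w(\beta))=\alpha$.
\end{itemize}
The $2$-cells compose as in $\A$. The identity of $(a,j,p)$ is
$(1_a,\eta^z_jp)$. For $(f,\alpha)$ as above and $l\geq k$, put
\[
\alpha^{(l)}=(z_{lkj}p)\cdot(z_{lk}\alpha)\ :\
z_{lk}p'w(f)\Rightarrow z_{lj}p .
\]
The composite of $(f,\alpha)$ with $(f',\alpha'):(a',k,p')\to(a'',l,p'')$ is
\begin{equation}\label{comp}
(f',\alpha')(f,\alpha)=\bigl(f'f,\ \alpha^{(l)}\cdot(\alpha'w(f))\bigr).
\end{equation}
\end{df}

\begin{paragr}
Let us check that this is a $2$-category. With the notation above, and for
$m\geq l$, we have
\begin{equation}\label{rules}
\bigl(\alpha^{(l)}\cdot(\alpha'w(f))\bigr)^{(m)}
 =\alpha^{(m)}\cdot(\alpha'^{(m)}w(f)),\qquad
(\eta^z_jp)^{(l)}=1,\qquad
\gamma^{(l)}\cdot(z_{lk}p'w(\beta))=\alpha^{(l)}.
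\end{equation}
Indeed, both sides of the first equation are equal to
\[
(z_{mkj}p)\cdot(z_{mlk}z_{kj}p)\cdot(z_{ml}z_{lk}\alpha)
\cdot(z_{ml}\alpha'w(f)),
\]
the left side by \eqref{lax} and the right side by the interchange law. The
second equation follows from \eqref{lax}, and the third from the condition
on $\beta$. The first gives associativity, and the second gives one unit law.
The other unit law is
\[
\alpha^{(k)}\cdot(\eta^z_kp'w(f))
=(z_{kkj}p)\cdot(\eta^z_kz_{kj}p)\cdot\alpha=\alpha .
\]
Lastly, if $\beta':(f',\alpha')\Rightarrow(g',\gamma')$ is a $2$-cell of
$\A/z$, then so is $\beta'\beta$, because
\[
\gamma^{(l)}\cdot(\gamma'w(g))\cdot(p''w(\beta'\beta))
=\gamma^{(l)}\cdot(z_{lk}p'w(\beta))\cdot(\alpha'w(f))
=\alpha^{(l)}\cdot(\alpha'w(f)).
\]

If $w$ factors as $\A\xrightarrow{u}\B\xrightarrow{v}\CC$, applying $u$ to
$a$, $f$ and $\beta$ gives a $2$-functor $u/z:\A/z\to\B/z$.
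\end{paragr}

\begin{rem}\label{objectslice}
When $z$ is an object $c$ of $\CC$, we omit the index $j$. The objects of
$\A/c$ are the pairs $(a,\,p:w(a)\to c)$, its $1$-cells are the pairs
$(f,\,\alpha:p'w(f)\Rightarrow p)$, and \eqref{comp} becomes
$(f'f,\,\alpha\cdot(\alpha'w(f)))$. This is the colax comma $2$-category
which appears in the axioms of \cite{Chiche}. If $\A$ is a category, then so
is $\A/c$; if $\CC$ is a category as well, it is the usual slice.
\end{rem}

\begin{df}
An object $\omega$ of a $2$-category $\A$ is \emph{quasi-terminal} if each
category $\A(a,\omega)$ has a terminal object. A $2$-functor $\A\to\CC$ is a
\emph{preadjoint} if $\A/c$ has a quasi-terminal object for each object $c$
of $\CC$.\footnote{In \cite{Chiche}, such an object is said to ``admit a
final object'', and such a $2$-functor is a ``colax left preadjoint''.}
\end{df}

\begin{example}\label{identity}
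The identity of $\CC$ is a preadjoint. Indeed, the hom-category of $\CC/c$
from $(a,p)$ to $(c,1_c)$ is $\CC(a,c)/p$, which has a terminal object.
\end{example}

\begin{lemma}\label{vertex}
Let $w:\A\to\CC$ be a $2$-functor and $z$ an $n$-simplex of $\CC$.
\begin{itemize}[leftmargin=2.5em]
\item[\rm(i)] There is a preadjoint $r:\A/z\to\A/z_n$, natural in $\A$ over
$\CC$.
\item[\rm(ii)] If $w$ is a preadjoint, then $\A/z$ has a quasi-terminal
object.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\X=\A/z$ and $\Y=\A/z_n$, and define
\[
r(a,j,p)=(a,z_{nj}p),\qquad r(f,\alpha)=(f,\alpha^{(n)}),\qquad
r(\beta)=\beta .
\]
The equations \eqref{rules} say that $r$ is a $2$-functor, and it is clearly
natural in $\A$. To an object $y=(b,q)$ of $\Y$, associate the object
$\hat y=(b,n,q)$ of $\X$. For every object $\xi=(a,j,p)$ of $\X$, we have an
equality of categories
\begin{equation}\label{adj}
\Y(r\xi,y)=\X(\xi,\hat y),
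\end{equation}
both sides being the category of pairs
$(f:a\to b,\ \alpha:qw(f)\Rightarrow z_{nj}p)$. This equality is compatible
with precomposition by the $1$-cells of $\X$, by \eqref{comp} with $l=n$. It
is compatible with precomposition by $2$-cells, since these compose as in
$\A$ on both sides.

The slice of $r$ over $y$ is built from the categories $\Y(r\xi,y)$ and these
precompositions alone. It is therefore isomorphic to the slice of $1_\X$ over
$\hat y$, and Example~\ref{identity} gives (i). If $y$ is quasi-terminal in
$\Y$, then $\hat y$ is quasi-terminal in $\X$ by \eqref{adj}, which gives
(ii).
\end{proof}

\section{From \texorpdfstring{$\Cat$}{Cat} to \texorpdfstring{$\TCat$}{2-Cat}}

\emph{In this section, $W$ is a basic localizer of $\Cat$, and $N$ is either
of the nerves $\Nl$ and $\Nln$.} We put
\[
S=i_\Delta N:\TCat\longrightarrow\Cat
\]
and study the class $S^{-1}(W)$.

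\begin{lemma}\label{cone}
If a $2$-category $\A$ has a quasi-terminal object $\omega$, then $S\A$ is
aspherical.
\end{lemma}

\begin{proof}
Choose a terminal object $p_a$ in each category $\A(a,\omega)$. We extend an
$m$-simplex $x$ to an $(m+1)$-simplex $x^+$ as follows. Its restriction to
$\{m+1\}$ is the normalized $0$-simplex $\omega$. For $i\leq m$, we put
$x^+_{m+1,i}=p_{x_i}$, and there is then only one choice for each $2$-cell
$x^+_{m+1,j,i}$. An instance of \eqref{lax} for $x^+$ either concerns $x$
alone, or concerns $\omega$ alone, or compares two parallel $2$-cells with
target some $p_{x_i}$. It holds in all three cases. If $x$ is normalized, so
is $x^+$.

Extend $\theta:[m]\to[n]$ to $\theta^+:[m+1]\to[n+1]$ by $m+1\mapsto n+1$.
Then $(y\theta)^+=y^+\theta^+$, so we have defined an endofunctor of $S\A$.
The inclusions of $[m]$ and $\{m+1\}$ in $[m+1]$ give natural morphisms
\[
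([m],x)\longrightarrow([m+1],x^+)\longleftarrow([0],\omega),
\]
and Lemma~\ref{contraction} applies.
\end{proof}

\begin{lemma}\label{sup}
For each category $A$, the natural functor $SA\to A$, $([m],x)\mapsto x_m$,
is in $W$. Consequently $S^{-1}(W)\cap\Fl(\Cat)=W$.
\end{lemma}

\begin{proof}
An $m$-simplex of $A/a$ is an $m$-simplex $x$ of $A$ with a morphism
$x_m\to a$. Hence $(SA)/a\cong S(A/a)$, which is aspherical by
Lemma~\ref{cone}. This proves the first assertion, and the second follows by
two out of three.
\end{proof}

\begin{paragr}
A $2$-functor $w:\A\to\CC$ determines a functor
\[
S\A\longrightarrow D\CC,\qquad ([m],x)\longmapsto wx,\qquad
\theta\longmapsto(\theta,1).
\]
For a simplex $z$ of $\CC$, we can thus form the ordinary slice category
$(S\A)/z$.
\end{paragr}

\begin{lemma}\label{key}
There is an isomorphism of categories $(S\A)/z\cong S(\A/z)$, natural in $\A$
over $\CC$.
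\end{lemma}

\begin{proof}
An $m$-simplex of $\A/z$ consists of objects $(x_i,\varphi(i),t_i)$, of
$1$-cells $(x_{ji},t_{ji})$, whose existence forces $\varphi$ to be monotone,
and of $2$-cells $x_{kji}$ and $\eta^x_i$ of $\A$, subject to two
requirements. The first is that $x_{kji}$ and $\eta^x_i$ be $2$-cells of
$\A/z$, that is,
\[
t_{ki}\cdot(t_kw(x_{kji}))=t_{ji}^{(\varphi(k))}\cdot(t_{kj}w(x_{ji})),
\qquad
t_{ii}\cdot(t_iw(\eta^x_i))=\eta^z_{\varphi(i)}t_i .
\]
These are the equations \eqref{transf} for $t:wx\to z\varphi$. The second is
that \eqref{lax} hold in $\A/z$, which means that $x$ is a simplex of $\A$.
Moreover, a $2$-cell of $\A/z$ is an identity exactly when it is one in $\A$,
so our simplex is normalized exactly when $x$ is.

The objects of $S(\A/z)$ are therefore the objects $([m],x)$ of $S\A$
equipped with a morphism $(\varphi,t):wx\to z$ of $D\CC$, that is, the
objects of $(S\A)/z$. In both categories, a morphism
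$(x,\varphi,t)\to(x',\varphi',t')$ is a map $\theta$ of $\Delta$ such that
$(x'\theta,\varphi'\theta,t'\theta)=(x,\varphi,t)$. A $2$-functor $u$ over
$\CC$ acts on both by $(x,\varphi,t)\mapsto(ux,\varphi,t)$.
\end{proof}

\begin{theo}\label{thA}
Let $\A\xrightarrow{u}\B\xrightarrow{v}\CC$ be $2$-functors. If $S(u/c)$ is
in $W$ for each object $c$ of $\CC$, then $Su$ is in $W$.
\end{theo}

\begin{proof}
For any such pair of $2$-functors, axiom LC applied to
$S\A\to S\B\to D\CC$ gives, in view of Lemma~\ref{key}:
\begin{equation}\tag{$*$}
\text{if $S(u/z)\in W$ for each simplex $z$ of $\CC$, then $Su\in W$.}
\end{equation}

We first deduce that $S$ sends every preadjoint $u:\A\to\B$ into $W$. Take
$v=1_\B$. For each simplex $z$ of $\B$, both $\A/z$ and $\B/z$ have a
quasi-terminal object, by Lemma~\ref{vertex}(ii) and Example~\ref{identity}.
By Lemma~\ref{cone}, $S(u/z)$ is a functor between aspherical categories, so
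it is in $W$, and $(*)$ applies.

Now let $u$ and $v$ be as in the statement, and let $z$ be an $n$-simplex of
$\CC$. Lemma~\ref{vertex}(i) gives a commutative square
\[
\xymatrix@C=3.5pc{
\A/z\ar[r]^{u/z}\ar[d]_r & \B/z\ar[d]^r\\
\A/z_n\ar[r]_{u/z_n} & \B/z_n
}
\]
whose vertical arrows are preadjoints. The functor $S$ sends them into $W$,
as it does the bottom arrow by hypothesis. Hence $S(u/z)\in W$, and $(*)$
applies again.
\end{proof}

\section{Basic localizers of \texorpdfstring{$\TCat$}{2-Cat}}

\begin{df}[Chiche]
A class $\W$ of $2$-functors is a \emph{basic localizer of $\TCat$} when:
\begin{itemize}[leftmargin=3em]
\item[LF1] it is weakly saturated;
\item[LF2] it contains $\A\to e$ for each $2$-category $\A$ with a
quasi-terminal object;
\item[LF3] given $\A\xrightarrow{u}\B\xrightarrow{v}\CC$, it contains $u$ as
soon as it contains $u/c:\A/c\to\B/c$ for each object $c$ of $\CC$.
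\end{itemize}
\end{df}

\begin{example}\label{extension}
Let $W$ be a basic localizer of $\Cat$. For either nerve, $S^{-1}(W)$ is a
basic localizer of $\TCat$. Axiom LF1 holds because $S$ is a functor. Axiom
LF2 holds because $S\A$ and $Se$ are then both aspherical, by
Lemma~\ref{cone}. Axiom LF3 is Theorem~\ref{thA}.
\end{example}

\emph{In the rest of this section, $\W$ is an arbitrary basic localizer of
$\TCat$.}

\begin{paragr}\label{restriction}
A terminal object of a category is quasi-terminal, and the two notions of
slice agree on $\Cat$. Hence $\W\cap\Fl(\Cat)$ is a basic localizer of
$\Cat$, to which Section~2 applies. We call a $2$-category $\A$
\emph{aspherical} if $\A\to e$ is in $\W$, and a $2$-functor $\A\to\B$
\emph{aspherical} if $\A/b$ is aspherical for each object $b$ of $\B$. An
aspherical $2$-functor is in $\W$, by LF3 with $v=1_\B$, since each $\B/b$ is
aspherical by Example~\ref{identity} and LF2. In particular, preadjoints are
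in $\W$.
\end{paragr}

\begin{df}
A \emph{cylinder} on an object $x$ of a $2$-category $\CC$ is an object $Ix$,
with $1$-cells $\partial_0,\partial_1:x\to Ix$ and a $2$-cell
$\lambda_x:\partial_0\Rightarrow\partial_1$, such that for each object $y$
the functor
\[
\CC(Ix,y)\longrightarrow\Fun([1],\CC(x,y)),\qquad
h\longmapsto h\lambda_x,\qquad
\gamma\longmapsto(\gamma\partial_0,\gamma\partial_1)
\]
is an isomorphism. In the language of \cite{Kelly}, it is a tensor of $x$
with $[1]$.
\end{df}

We write $\CC_1$ for the category formed by the objects and $1$-cells of
$\CC$.

\begin{prop}\label{forget}
If each object of $\CC$ has a cylinder, then the inclusion $\CC_1\to\CC$ is
aspherical.
\end{prop}

\begin{proof}
Fix an object $c$ of $\CC$, and let $E$ be the slice of $\CC_1\to\CC$ over
$c$. It is a category (Remark~\ref{objectslice}), with objects
$(x,\,s:x\to c)$ and morphisms $(g,\,\alpha:s'g\Rightarrow s)$. Let $E_0$ be
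the subcategory with the same objects, and with those morphisms for which
$\alpha$ is an identity. It has the terminal object $(c,1_c)$. To prove that
$E$ is aspherical, it is thus enough to prove that the functor $E_0\to E$ is
aspherical.

Fix an object $(y,q)$ of $E$, and put $F=E_0/(y,q)$. An object of $F$ is a
triple
\[
(x,\ g:x\to y,\ \alpha:qg\Rightarrow s),
\]
where the $1$-cell $s:x\to c$ is arbitrary. A morphism
$(x,g,\alpha)\to(x',g',\alpha')$ is a $1$-cell $h:x\to x'$ such that $g'h=g$
and $\alpha'h=\alpha$.

Choose a cylinder on each object of $\CC$. Given $(x,g,\alpha)$, define
$\bar g:Ix\to y$ and $\bar s:Ix\to c$ by $\bar g\lambda_x=1_g$ and
$\bar s\lambda_x=\alpha$. The pair $(1_{qg},\alpha)$ is a morphism from
$1_{qg}$ to $\alpha$ in $\Fun([1],\CC(x,c))$, so there is a unique $2$-cell
\[
\bar\alpha:q\bar g\Rightarrow\bar s\qquad\text{with}\qquad
\bar\alpha\partial_0=1_{qg},\quad\bar\alpha\partial_1=\alpha .
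\]
Given a morphism $h$ as above, define $Ih:Ix\to Ix'$ by
$(Ih)\lambda_x=\lambda_{x'}h$; in particular
$(Ih)\partial_\epsilon=\partial_\epsilon h$ for $\epsilon=0,1$. By
uniqueness, $h\mapsto Ih$ is functorial, $\bar g'(Ih)=\bar g$,
$\bar s'(Ih)=\bar s$ and $\bar\alpha'(Ih)=\bar\alpha$. So
$(x,g,\alpha)\mapsto(Ix,\bar g,\bar\alpha)$ is an endofunctor of $F$, and
\[
(x,g,\alpha)\xrightarrow{\ \partial_1\ }(Ix,\bar g,\bar\alpha)
\xleftarrow{\ \partial_0\ }(x,g,1_{qg})
\xrightarrow{\ g\ }(y,1_y,1_q)
\]
is a zigzag of natural transformations from $1_F$ to a constant functor. By
Lemma~\ref{contraction}, $F$ is aspherical.
\end{proof}

\begin{paragr}\label{M}
Call \emph{cubes} the ordered sets $[1]^n$, $n\geq0$. Given a $2$-category
$\A$, let $M\A$ be the $2$-category whose objects are the pairs $(P,a)$, with
$P$ a cube and $a$ an object of $\A$, and whose hom-categories are
\[
M\A\bigl((P,a),(Q,b)\bigr)=\Fun\bigl(P,\ Q\times\A(a,b)\bigr).
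\]
The composite of $f:(P,a)\to(Q,b)$ and $g:(Q,b)\to(R,c)$ is
\[
P\xrightarrow{\ f\ }Q\times\A(a,b)
\xrightarrow{\ g\times1\ }R\times\A(b,c)\times\A(a,b)
\longrightarrow R\times\A(a,c),
\]
the last arrow being composition in $\A$. The same formula defines the
horizontal composition of $2$-cells, and the identity of $(P,a)$ is
$i\mapsto(i,1_a)$. Associativity and the unit laws follow from those of $\A$.
(By the Yoneda lemma, these are just the hom-categories and the composition
between the $\Cat$-valued presheaves $P\times\A(-,a)$.)

A $2$-functor $\A\to\B$ induces a $2$-functor $M\A\to M\B$ by acting on the
factors $\A(a,b)$. Putting $L\A=(M\A)_1$, we obtain a functor
$L:\TCat\to\Cat$ and inclusions, natural in $\A$,
\[
\A\xrightarrow{\ \mu_\A\ }M\A\xleftarrow{\ \nu_\A\ }L\A,
\qquad\text{where }\mu_\A(a)=(e,a).
\]
\end{paragr}

\begin{prop}\label{zigzag}
For each $2$-category $\A$, the $2$-functors $\mu_\A$ and $\nu_\A$ are
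aspherical, and hence belong to $\W$.
\end{prop}

\begin{proof}
We have $M\A(\mu_\A(a),(Q,b))=Q\times\A(a,b)$, and precomposition by cells of
$\A$ acts on the second factor only. The slice of $\mu_\A$ over $(Q,b)$ is
therefore $Q^{\mathrm{op}}\times(\A/b)$. As $Q$ has a least element and
$\A/b$ has a quasi-terminal object, this product has a quasi-terminal object.
So $\mu_\A$ is a preadjoint.

Let $x=(P,a)$ be an object of $M\A$. Put $Ix=([1]\times P,a)$, let
$\partial_\epsilon:x\to Ix$ be the functor $i\mapsto((\epsilon,i),1_a)$, and
let $\lambda_x$ be induced by $0\leq1$. This is a cylinder on $x$, because
$\Fun([1]\times P,K)\cong\Fun([1],\Fun(P,K))$ for every category $K$. So
$\nu_\A$ is aspherical by Proposition~\ref{forget}.
\end{proof}

\begin{cor}\label{determined}
We have $\W=L^{-1}(\W\cap\Fl(\Cat))$.
\end{cor}

\begin{proof}
For a $2$-functor $u$, the naturality of $\mu$ and $\nu$ and two out of three
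give $u\in\W\Leftrightarrow Mu\in\W\Leftrightarrow Lu\in\W$.
\end{proof}

\section{The fundamental correspondence}

\begin{theo}[Chiche]\label{main}
The assignments
\[
W\longmapsto\Nln^{-1}i_\Delta^{-1}(W)
\qquad\text{and}\qquad
\W\longmapsto\W\cap\Fl(\Cat)
\]
are mutually inverse isomorphisms between the basic localizers of $\Cat$ and
the basic localizers of $\TCat$, both ordered by inclusion. For each basic
localizer $W$ of $\Cat$,
\[
\Nln^{-1}i_\Delta^{-1}(W)=\Nl^{-1}i_\Delta^{-1}(W)\cap\Fl(\TCat).
\]
If $W$ and $\W$ correspond to each other, then the inclusion
$\iota:\Cat\to\TCat$ induces an equivalence of categories
\[
W^{-1}\Cat\ \simeq\ \W^{-1}\TCat .
\]
Each of the functors $L$, $i_\Delta\Nln$ and $i_\Delta\Nl$ induces a
quasi-inverse.
\end{theo}

\begin{proof}
Restriction sends basic localizers of $\TCat$ to basic localizers of $\Cat$
(paragraph~\ref{restriction}), and it is injective by
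Corollary~\ref{determined}. For either nerve, $W\mapsto S^{-1}(W)$ is a
section of it, by Example~\ref{extension} and Lemma~\ref{sup}. So restriction
is bijective, and both sections are equal to its inverse. All these maps
preserve inclusions. This proves the first two assertions.

Let $W$ and $\W$ correspond. The functors $\iota$, $M$, $L$ and $S$ respect
these classes, so they descend to the localized categories. By
Proposition~\ref{zigzag}, $\mu$ and $\nu$ induce an isomorphism between
$\iota L$ and the identity of $\W^{-1}\TCat$.

Apply $S$ to the same zigzag, for a category $A$. Together with
Lemma~\ref{sup}, this gives a zigzag in $\Cat$, natural in $A$,
\[
A\longleftarrow SA\xrightarrow{\ S\mu_A\ }SMA\xleftarrow{\ S\nu_A\ }SLA
\longrightarrow LA,
\]
all of whose arrows are in $W$. So $L\iota$ is isomorphic to the identity of
$W^{-1}\Cat$, and $\iota$ and $L$ induce quasi-inverse equivalences. Finally,
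$S\iota$ is isomorphic to the identity of $W^{-1}\Cat$ by Lemma~\ref{sup}, so
$S$ also induces a quasi-inverse of $\iota$.
\end{proof}

\begin{paragr}
As in \cite{Chiche}, the theorem yields an intrinsic description of the
classical weak equivalences of $\TCat$. Only this consequence calls on
outside results. Let $W_\infty$ be the class of functors whose nerve is a
weak homotopy equivalence. Cisinski proved that $W_\infty$ is the smallest
basic localizer of $\Cat$ \cite[théorème 2.2.11]{LFM}. By a theorem of
Quillen \cite[chapitre VI, section 3]{Illusie}, $i_\Delta^{-1}(W_\infty)$ is
the class of weak homotopy equivalences of simplicial sets.
\end{paragr}

\begin{cor}[Chiche]
The $2$-functors $u$ such that $\Nln(u)$, or equivalently $\Nl(u)$, is a weak
homotopy equivalence form the smallest basic localizer of $\TCat$.
\end{cor}

\begin{proof}
This class is the image of $W_\infty$ under the order isomorphism of
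Theorem~\ref{main}.
\end{proof}

\end{document}
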